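\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Finite $p$-groups with many class preserving automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct groups of order $p^n$ with
$p^{(116/507+o(1))n^2}$ class preserving automorphisms. A Camina group of order
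$p^n$, such as one of Burnside's groups, has at most $p^{(2n^2+1)/9}$ of them.
Hence, for large $n$, the maximum is not attained by a Camina group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $G$ be a group of order $p^n$. An automorphism of $G$
is \emph{class preserving} if it maps each element to one of its conjugates.
Such automorphisms form a $p$-group $\Aut_c(G)$ containing $\Inn(G)$. Put
\[ M_p(n)=\max\{\,\log_p|\Aut_c(G)| \;:\; |G|=p^n\,\}. \]

In 1913, Burnside \cite{wB13} showed that $\Aut_c(G)$ can be larger than
$\Inn(G)$. His example, the group of unitriangular $3\times3$ matrices over
$\F_{p^2}$, has $p^8$ class preserving automorphisms. Over $\F_{p^e}$ the same
matrices form a group of order $p^{3e}$ with $p^{2e^2}$ such automorphisms.
Thus $M_p(n)\ge 2n^2/9$ when $3$ divides $n$. In the other direction, Yadav
\cite[Theorems A and B]{mY07} proved that $M_p(n)\le (n^2-4)/4$ for even $n$ and
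$M_p(n)\le(n^2-1)/4$ for odd $n$. He also determined the groups attaining these
bounds, all of which have $n\le6$. This leaves the following question.

\medskip
\noindent{\bf Problem.} How fast does $M_p(n)$ grow, and which groups attain it
when $n$ is large?
\medskip

The upper bound comes from the inequality
\begin{equation}\label{trivial}
|\Aut_c(G)|\le|\gamma_2(G)|^{d(G)},
\end{equation}
where $d(G)$ is the minimal number of generators. For a non-abelian group with
$\gamma_2(G)=\Phi(G)$, equality holds exactly when $G$ is a special Camina group
\cite[Section 5]{mY07}. Further cases of equality are studied in \cite{mY15},
and \cite{mY11} is a survey. By Macdonald \cite{iM81}, a special Camina group
satisfies $|\gamma_2(G)|\le p^{d(G)/2}$, and this leads back to the exponent
$2n^2/9$. It is therefore natural to expect that Burnside's groups are
asymptotically extremal, and we know of no earlier family which does better.
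Our main theorem shows that they are not. Note that $116/507=0.2287\ldots$,
whereas $2/9=0.2222\ldots$.

\begin{thma}
For every prime $p$ and every $n\ge64$,
\[ M_p(n)\ge \frac{116}{507}\,n^2-2n^{4/3}. \]
Moreover, $M_p(13m)\ge38m^2$ for every $m\ge1$.
\end{thma}

The reason is that one can pass Macdonald's bound at very little cost. The next
theorem enlarges $\gamma_2(G)$ beyond that bound by a factor $p^k$. The exponent
on the right of \eqref{trivial} then grows by $k\,d(G)$, and all but $O(k^2)$ of
this gain is realized by automorphisms.

\begin{thmb}
Let $m\ge1$ and $r>s\ge0$ be integers, and put $e=2^rm$ and $k=2^sm$. There is
a special $p$-group $G$ with $d(G)=2e$ and $|\gamma_2(G)|=p^{e+k}$ such that
\[ |\Aut_c(G)|=|\gamma_2(G)|^{d(G)}\,p^{-(4k^2+2m^2)/3}. \]
When $k=1$, no special $p$-group with these values of $d(G)$ and
$|\gamma_2(G)|$ has more class preserving automorphisms.
\end{thmb}

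Burnside's groups are Camina groups, and they are also products of two abelian
normal subgroups. Each of these properties rules out extremality for large $n$.

\begin{thmc}
Let $G$ be a group of order $p^n$ which is a Camina group or a product of two
abelian normal subgroups. Then $\log_p|\Aut_c(G)|\le(2n^2+1)/9$. In particular,
$\log_p|\Aut_c(G)|<M_p(n)$ if $n$ is a positive multiple of $13$ or if
$n\ge6000$.
\end{thmc}

These results do not solve the Problem. We do not improve the upper bound of
\cite{mY07}, and the leading coefficient of $M_p(n)$, if it exists, is only
shown to lie in $[116/507,\,1/4]$.

The description of $\Aut_c(G)$ by linear maps in Section 2 is taken from
\cite{mY07}. Section 3 extends the arguments of \cite{iM81} and \cite{mY07} to
obtain the bound in Theorem C. The new ingredient is Proposition \ref{tower} in
Section 4, which concerns alternating forms on a tower of quadratic extensions.
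The individual forms used there are classical (see, for instance, \cite{DG75}),
and the induction step is a Schur complement. The three theorems are proved in
Section 5.

\section{Notation}

We write $[x,y]=x^{-1}y^{-1}xy$, and $x^G$ for the conjugacy class of $x$. The
centre, the Frattini subgroup and the terms of the lower central series of $G$
are $\Z(G)$, $\Phi(G)$ and $\gamma_i(G)$. A non-abelian $p$-group is
\emph{special} if $\Z(G)=\gamma_2(G)=\Phi(G)$. It is a \emph{Camina group} if
$x^G=x\gamma_2(G)$ for all $x\notin\gamma_2(G)$.

A class preserving automorphism fixes $\Z(G)$ elementwise. So, if
$x_1,\dots,x_d$ generate $G$ modulo $\Z(G)$, then
\begin{equation}\label{product}
|\Aut_c(G)|\le\prod_{i=1}^d|x_i^G|.
\end{equation}

Unless another field is named, dimensions and linearity refer to $\F_p$. The
\emph{radical} of an alternating bilinear map $B\colon V\times V\to W$ is the
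set of $v$ with $B(v,V)=0$, and $B$ is \emph{non-degenerate} if its radical is
zero. We put
\[ \Hom_c(B)=\{\,f\in\Hom(V,W) : f(v)\in B(v,V)\text{ for all }v\in V\,\}. \]
In a special group $G$, commutation induces a non-degenerate alternating map on
$V=G/\Z(G)$ whose values span $W=\Z(G)$. We call it the \emph{commutator map}
of $G$.

\begin{lemma}\label{linear}
Every non-degenerate alternating map $B\colon V\times V\to W$ whose values span
$W\ne0$ is the commutator map of a special $p$-group. If $G$ is any special
$p$-group with commutator map $B$, then $\Aut_c(G)\cong\Hom_c(B)$.
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_d$ of $V$. Let $\beta$ be the bilinear map with
$\beta(v_i,v_j)=B(v_i,v_j)$ for $i<j$ and $\beta(v_i,v_j)=0$ otherwise. The rule
\[ (v,w)(v',w')=(v+v',\;w+w'+\beta(v,v')) \]
makes $V\times W$ a group in which the commutator of $(v,w)$ and $(v',w')$ is
$(0,B(v,v'))$. Its centre, derived subgroup and Frattini subgroup all equal
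$0\times W$.

Now let $G$ be special with commutator map $B$. The class of an element $x$ with
image $v\in V$ is $xB(v,V)$. Hence, for $\alpha\in\Aut_c(G)$, the map
$x\mapsto x^{-1}\alpha(x)$ is a homomorphism $G\to W$ which kills $W$ and
induces an element of $\Hom_c(B)$. Conversely, each $f\in\Hom_c(B)$ defines a
class preserving automorphism $x\mapsto xf(v)$. Composition of automorphisms
corresponds to addition of linear maps.
\end{proof}

\section{Camina groups and products of abelian subgroups}

The first lemma is the linear algebra behind Macdonald's inequality.

\begin{lemma}\label{pfaffian}
Let $\mathcal A$ be a vector space of alternating $\F_p$-valued forms on a space
of even dimension $d>0$. If every non-zero element of $\mathcal A$ is
non-degenerate, then $\dim\mathcal A\le d/2$.
\end{lemma}

\begin{proof}
The Pfaffian is a homogeneous polynomial of degree $d/2$ on $\mathcal A$. If
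$\dim\mathcal A>d/2$, it has a non-trivial zero by the Chevalley--Warning
theorem.
\end{proof}

We need the following facts. The bound on the class is due to Dark and Scoppola
\cite{DS96}, and the rest to Macdonald \cite{iM81,iM86}. See also
\cite[Sections 3 and 5]{mY07}.

\begin{thm}\label{facts}
A Camina $p$-group $G$ has class $2$ or $3$.
\begin{enumerate}
\item If the class is $2$, then $G$ is special and
$|G:\gamma_2(G)|\ge|\gamma_2(G)|^2$.
\item If the class is $3$, then $G/\gamma_2(G)$ and $\gamma_2(G)/\gamma_3(G)$
are elementary abelian of orders $p^{2s}$ and $p^s$, where $s$ is even, and
$\gamma_3(G)=\Z(G)$ has order $p^t$ with $t\le s$. Moreover,
$x\Z(G)\subseteq x^G$ for all $x\notin\Z(G)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{camina}
If $G$ is a Camina group of order $p^n$, then
$\log_p|\Aut_c(G)|\le(2n^2+1)/9$.
\end{prop}

\begin{proof}
Suppose that the class is $2$, and let $|\gamma_2(G)|=p^t$. Then $t\le n/3$, and
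\eqref{trivial} gives $\log_p|\Aut_c(G)|\le t(n-t)\le2n^2/9$.

Suppose that the class is $3$, and take $s$ and $t$ from Theorem \ref{facts}.
Put $V=G/\gamma_2(G)$, $L=\gamma_2(G)/\gamma_3(G)$ and $Z=\gamma_3(G)$. Then
$\gamma_2(G)$ is abelian, $Z$ is elementary abelian, and commutation induces
bilinear maps $V\times V\to L$ and $V\times L\to Z$.

Let $\mu$ be a non-zero linear functional on $Z$. Every non-zero $l\in L$
satisfies $[V,l]=Z$, by the last assertion of Theorem \ref{facts}. So the form
$\mu([v,l])$ has zero kernel in $L$, and its kernel in $V$ has order $p^s$.
There are fewer than $p^t\le p^s$ choices of $\mu$, so these kernels do not
cover $V$. Hence there is $a\in G\setminus\gamma_2(G)$ with
$[a,\gamma_2(G)]=Z$, and then $|\C_{\gamma_2(G)}(a)|=p^s$.

The map $V\to L$ induced by $y\mapsto[a,y]$ is onto, because $G$ is a Camina
group. Its kernel therefore has dimension $s$. Choose generators
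$a=x_1,x_2,\dots,x_{2s}$ of $G$ with $[a,x_i]\in Z$ for $i\le s$.

Let $\alpha\in\Aut_c(G)$ fix $a$, and let $2\le i\le s$. Write
$\alpha(x_i)=x_ig$ with $g\in\gamma_2(G)$. Since $\alpha$ fixes $Z$ elementwise,
\[ [a,x_i]=[a,x_ig]=[a,g][a,x_i]. \]
So $g$ centralizes $a$, and there are at most $p^s$ possibilities for
$\alpha(x_i)$. Each of the other $s+1$ generators has at most $p^{s+t}$ images
under $\Aut_c(G)$. Consequently
\[ \log_p|\Aut_c(G)|\le s(s-1)+(s+1)(s+t)=2s^2+st+t. \]
As $n=3s+t$ and $s\ge2$, we have
\[ 2s^2+st+t-\frac{2n^2}{9}=t-\frac{st}{3}-\frac{2t^2}{9}
\le\frac{3t-2t^2}{9}\le\frac19. \qedhere \]
\end{proof}

\begin{prop}\label{twoabelian}
If $G$ has order $p^n$ and is a product of two abelian normal subgroups, then
$\log_p|\Aut_c(G)|\le2n^2/9$.
\end{prop}

\begin{proof}
Write $G=A_1A_2$, where we may assume that both factors contain $\Z(G)$. Then
$\gamma_2(G)\le A_1\cap A_2=\Z(G)$. Let $|A_i:\Z(G)|=p^{a_i}$ with $a_1\le a_2$,
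and let $|\Z(G)|=p^z$, so that $n=a_1+a_2+z$. An element of $A_1$ has at most
$\min(p^{a_2},p^z)$ conjugates, and similarly for $A_2$. By \eqref{product},
\[ \log_p|\Aut_c(G)|\le a_1\min(a_2,z)+a_2\min(a_1,z). \]
The right side is at most $t(n-t)$, where $t=\min(a_1,z)\le n/3$.
\end{proof}

\section{Alternating forms on a tower of fields}

Fix integers $m,r\ge1$ and finite fields
\[ F_0\subset F_1\subset\dots\subset F_{r+1},\qquad \dim F_j=2^jm. \]
Let $T_j\colon F_j\to\F_p$ be the trace. For $j\ge1$ choose
$\xi_j\in F_j\setminus F_{j-1}$. When working in $F_j$, we write $x\mapsto\bar x$
for its non-trivial automorphism over $F_{j-1}$. Put
$\delta_j=\xi_j-\bar\xi_j$. Then $\delta_j\ne0$, $\bar\delta_j=-\delta_j$ and
$\delta_j^2\in F_{j-1}$. Define
\[ \omega_j\colon F_j\times F_j\to F_{j-1},\qquad
\omega_j(u,u')=\frac{u\bar u'-\bar uu'}{\delta_j}. \]
This map is alternating and $F_{j-1}$-bilinear, and $\omega_j(\xi_j,1)=1$.
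Hence
\begin{equation}\label{det}
\omega_j(\xi_jx+y,\;\xi_jx'+y')=xy'-x'y\qquad(x,y,x',y'\in F_{j-1}).
\end{equation}
Also, $\omega_j(u,u')$ is the trace of $-\bar uu'/\delta_j$ from $F_j$ to
$F_{j-1}$. Therefore
\begin{equation}\label{trace}
T_{j-1}\bigl(c\,\omega_j(u,u')\bigr)=T_j\bigl(-c\,\bar uu'/\delta_j\bigr)
\qquad(c\in F_{j-1};\ u,u'\in F_j).
\end{equation}

Applying $F_{i+1}=\xi_{i+1}F_i\oplus F_i$ repeatedly gives
\begin{equation}\label{decomp}
F_{j+1}=\xi_{j+1}F_j\oplus\xi_jF_{j-1}\oplus\dots\oplus\xi_2F_1\oplus F_1.
\end{equation}
For $v\in F_{j+1}$ and $1\le i\le j$, let $x_i(v)\in F_i$ be the element such
that $\xi_{i+1}x_i(v)$ is the component of $v$ in $\xi_{i+1}F_i$. This notation
is compatible with the inclusions of the fields.

\begin{prop}\label{tower}
Let $0\le j\le r$, let $a\in F_j$ be non-zero, and let $c_i\in F_{i-1}$ be
arbitrary for $1\le i\le j$. Then the alternating form
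\[ \Omega(v,v')=T_j\bigl(a\,\omega_{j+1}(v,v')\bigr)
+\sum_{i=1}^jT_{i-1}\bigl(c_i\,\omega_i(x_i(v),x_i(v'))\bigr) \]
on $F_{j+1}$ is non-degenerate.
\end{prop}

\begin{proof}
We use induction on $j$. The case $j=0$ follows from \eqref{det} and the
non-degeneracy of the trace form.

Let $j\ge1$, and abbreviate $c=c_j$ and $\delta=\delta_j$. Write
$v=\xi_{j+1}x+y$ and $v'=\xi_{j+1}x'+y'$ with $x,y,x',y'\in F_j$. Then
$x_j(v)=x$, and $x_i(v)=x_i(y)$ for $i<j$. By \eqref{det} and \eqref{trace},
\[ \Omega(v,v')=T_j\bigl(a(xy'-x'y)\bigr)-T_j(c\,\bar xx'/\delta)+\Psi(y,y'), \]
where
\[ \Psi(y,y')=\sum_{i=1}^{j-1}T_{i-1}\bigl(c_i\,\omega_i(x_i(y),x_i(y'))\bigr). \]

Suppose that $v$ lies in the radical of $\Omega$. Taking $y'=0$ and letting $x'$
vary, we get
\begin{equation}\label{first}
ay=-c\,\bar x/\delta.
\end{equation}
Taking $x'=0$, we get
\begin{equation}\label{second}
T_j(axy')+\Psi(y,y')=0\qquad\text{for all }y'\in F_j.
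\end{equation}

If $c=0$, then \eqref{first} gives $y=0$, and \eqref{second} then gives $x=0$.

If $c\ne0$, then conjugating \eqref{first} gives $x=\delta\bar a\bar y/c$. Put
$a'=-\delta^2a\bar a/c$, which is a non-zero element of $F_{j-1}$. By
\eqref{trace},
\[ T_j(axy')=T_j(-a'\bar yy'/\delta)=T_{j-1}\bigl(a'\omega_j(y,y')\bigr). \]
So \eqref{second} says that $y$ lies in the radical of the form
\[ T_{j-1}\bigl(a'\omega_j(y,y')\bigr)+\Psi(y,y') \]
on $F_j$. This is a form of the kind in the statement, with $j-1$ and $a'$ in
place of $j$ and $a$. By induction $y=0$, and hence $x=0$.
\end{proof}

We now build a commutator map from these forms. Put $e=2^rm$, and let $U$ be a
vector space of dimension $k$, where $0\le k\le e/2$. For $1\le i\le r$ choose a
linear map $\pi_i\colon F_{i-1}\to U$ of rank $\min(2^{i-1}m,k)$. Set
$V=F_{r+1}$ and $W=F_r\oplus U$, and define $B\colon V\times V\to W$ by
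\begin{equation}\label{B}
B(v,v')=\Bigl(\omega_{r+1}(v,v'),\;
\sum_{i=1}^r\pi_i\bigl(\omega_i(x_i(v),x_i(v'))\bigr)\Bigr).
\end{equation}
For $v\in V$, let $U(v)$ be the sum of the subspaces $\im\pi_i$ over those $i$
for which $x_i(v)\ne0$.

\begin{prop}\label{classes}
For every non-zero $v\in V$ we have $B(v,V)=F_r\oplus U(v)$.
\end{prop}

\begin{proof}
Clearly $B(v,V)$ is a subspace of $F_r\oplus U(v)$. It suffices to show that a
linear functional $\lambda$ on $W$ which kills $B(v,V)$ also kills
$F_r\oplus U(v)$.

Write $\lambda(w,u)=T_r(aw)+\mu(u)$, with $a\in F_r$ and $\mu$ a functional on
$U$. There are $c_i\in F_{i-1}$ such that $\mu(\pi_i(w))=T_{i-1}(c_iw)$ for all
$w\in F_{i-1}$. Then $\lambda\circ B$ is given by the formula for $\Omega$ in
Proposition \ref{tower}, with $j=r$. Since $v\ne0$ lies in its radical, that
proposition forces $a=0$.

Taking $v'=\xi_{i+1}x'$ with $x'\in F_i$, we now obtain
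\[ T_{i-1}\bigl(c_i\,\omega_i(x_i(v),x')\bigr)=0\qquad\text{for all }x'\in F_i. \]
If $x_i(v)\ne0$, then \eqref{trace} shows that $c_i=0$, so $\mu$ kills
$\im\pi_i$. Thus $\lambda$ kills $F_r\oplus U(v)$.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of Section 4.

\begin{thm}\label{count}
The map \eqref{B} is the commutator map of a special $p$-group $G$ of order
$p^{3e+k}$, with $d(G)=2e$ and $|\gamma_2(G)|=p^{e+k}$. For this group,
\begin{equation}\label{formula}
\log_p|\Aut_c(G)|=2e^2+\sum_{i=1}^r2^im\,\min(2^{i-1}m,\,k).
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{classes}, $B$ is non-degenerate. As $k\le e/2$, the map
$\pi_r$ is onto, so the values of $B$ span $W$. Lemma \ref{linear} provides $G$
and shows that $\Aut_c(G)\cong\Hom_c(B)$.

Let $f\in\Hom(V,W)$. If $f\in\Hom_c(B)$, then Proposition \ref{classes},
applied to the summands in \eqref{decomp}, gives
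\[ f(F_1)\subseteq F_r\oplus0,\qquad
f(\xi_{i+1}F_i)\subseteq F_r\oplus\im\pi_i\quad(1\le i\le r). \]
Conversely, these inclusions imply that $f(v)\in F_r\oplus U(v)$ for every $v$,
and so $f\in\Hom_c(B)$. Therefore
\[ \dim\Hom_c(B)=\dim V\cdot\dim F_r+\sum_{i=1}^r\dim F_i\cdot\dim\im\pi_i, \]
which is \eqref{formula}.
\end{proof}

The last assertion of Theorem B comes from the following upper bound.

\begin{lemma}\label{loss}
Let $H$ be a special $p$-group with $d(H)=2e$ and $|\gamma_2(H)|=p^{e+k}$, where
$k\ge1$. Then $|\Aut_c(H)|\le|\gamma_2(H)|^{d(H)}p^{-2k}$.
\end{lemma}

\begin{proof}
Let $B'\colon V'\times V'\to W'$ be the commutator map of $H$. Let $D$ be the
span of the functionals $\lambda$ on $W'$ for which $\lambda\circ B'$ is
degenerate. By Lemma \ref{pfaffian}, a complement of $D$ in the dual of $W'$ has
dimension at most $e$. So there are linearly independent
$\lambda_1,\dots,\lambda_k$ such that each $\lambda_i\circ B'$ has a non-zero
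radical $R_i$. Since $\dim V'$ is even, $\dim R_i\ge2$.

Every $f\in\Hom_c(B')$ satisfies $\lambda_i(f(R_i))=0$ for all $i$. As the
$\lambda_i$ are independent, these conditions define a subspace of
$\Hom(V',W')$ of codimension $\sum_i\dim R_i\ge2k$. Now apply Lemma
\ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $k=2^sm$ in Theorem \ref{count}. The sum in \eqref{formula} equals
\[ \sum_{i=1}^s2^{2i-1}m^2+k\sum_{i=s+1}^r2^im
=\tfrac23(k^2-m^2)+k(2e-2k). \]
Hence
\begin{equation}\label{closed}
\log_p|\Aut_c(G)|=2e(e+k)-\frac{4k^2+2m^2}{3},
\end{equation}
as required. If $k=1$, then $m=1$ and the last term is $2$. This is best
possible by Lemma \ref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $r\ge2$ and $s=r-2$, so that $k=e/4$. The group of Theorem B has order
$p^{n_0}$, where $n_0=13e/4=13\cdot2^{r-2}m$. By \eqref{closed},
\begin{equation}\label{best}
\log_p|\Aut_c(G)|=\frac{29}{12}e^2-\frac23m^2=\frac{116}{507}n_0^2-\frac23m^2.
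\end{equation}
For $r=2$ we have $n_0=13m$, and the right side is $38m^2$.

Now let $n\ge64$. Choose $r\ge2$ with $2^r\le n^{1/3}<2^{r+1}$, and put
$m=\lfloor n/(13\cdot2^{r-2})\rfloor$. Then
\[ 1\le m<\tfrac{8}{13}n^{2/3},\qquad 0\le n-n_0<\tfrac{13}{4}n^{1/3}. \]
Every class preserving automorphism of $G$ extends to one of the direct product
of $G$ with an abelian group of order $p^{n-n_0}$. Since
$n^2-n_0^2\le\frac{13}{2}n^{4/3}$, equation \eqref{best} gives
\[ M_p(n)\ge\frac{116}{507}n^2-\Bigl(\frac{58}{39}+\frac{128}{507}\Bigr)n^{4/3}
\ge\frac{116}{507}n^2-2n^{4/3}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem C]
The bound is given by Propositions \ref{camina} and \ref{twoabelian}. If
$n=13m$, then $(2n^2+1)/9=(338m^2+1)/9<38m^2\le M_p(n)$. If $n\ge6000$, then
$n^{2/3}>330$, and so
\[ \Bigl(\frac{116}{507}-\frac29\Bigr)n^2=\frac{10}{1521}n^2>2.1\,n^{4/3}
>2n^{4/3}+\frac19. \]
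Theorem A now gives $M_p(n)>(2n^2+1)/9$.
\end{proof}

\begin{remark}
No other choice of $k$ in Theorem \ref{count} gives a better constant. Put
$\kappa=k/e$. By \eqref{formula}, $\log_p|\Aut_c(G)|\le g(\kappa)e^2$, where
\[ g(\kappa)=2+\sum_{j\ge0}2^{-j}\min(2^{-j-1},\kappa), \]
and $n=(3+\kappa)e$. The function $g$ is concave and $g(1/4)=29/12$. Its slope
is $3/2$ just to the left of $1/4$ and $1$ just to the right. The convex
function $\frac{116}{507}(3+\kappa)^2$ has the same value at $1/4$, and its
slope there is $58/39$, which lies between $1$ and $3/2$. Hence
$g(\kappa)\le\frac{116}{507}(3+\kappa)^2$ for all $\kappa\ge0$.

We do not know whether $M_p(n)/n^2$ tends to $116/507$. For special groups, a
proof would need a version of Lemma \ref{loss} in which the saving $2k$ is
replaced by a quadratic function of $k$ when $k$ is comparable to $e$.
\end{remark}

\end{document}
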